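\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Winding numbers and the half-Conway skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, Boyle and Chen used symmetric surgery diagrams to prove an equivariant skein relation for the half-Conway polynomial of a strongly negative amphichiral knot. We give a short proof which works directly with the knot diagram. First, we use the Dehn presentation to write down a square presentation matrix for the Alexander module of the quotient of the knot complement. The three matrices of a skein triple differ in one row, and this gives the relation up to units. Second, we remove the units using the winding numbers of two loops in the diagram.
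\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An oriented knot $K\subset S^3=\mathbb{R}^3\cup\{\infty\}$ is \emph{strongly negative amphichiral} if the point reflection $\rho(x)=-x$ carries $K$ to itself with the opposite orientation. The action of $\rho$ on the complement of $K$ is then free, and the quotient is a non-orientable $3$-manifold with an Alexander polynomial of its own. In this paper we give an elementary proof of the skein relation for that polynomial.

\subsection{The equivariant skein relation}

Hartley and Kawauchi \cite{HK} used the polynomial of the quotient to factor the Alexander polynomial of $K$. Boyle and Chen \cite{BC} normalized it to obtain the \emph{half-Conway polynomial} $\nabla_{(K,\rho)}(z)$, and their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BC}}]\label{thm:skein}
For every equivariant skein triple $K_+,K_-,K_0$ (see Definition \ref{def:triple}),
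\[
\nabla_{(K_+,\rho)}(z)-\nabla_{(K_-,\rho)}(z)=z\,\nabla_{(K_0,\rho)}(z).
\]
\end{theorem}

Costa and Quach-Hongler \cite{CQ} recently applied this theorem to knots which split into two tangles exchanged by $\rho$, but the only earlier proof we know is the original one. That proof unknots $K_\pm$ equivariantly and lifts the resulting surgery diagrams to the infinite cyclic cover. It obtains an identity of determinants whose third term belongs to an auxiliary knot in $(S^1\times S^2)\#(S^1\times S^2)$. A Mayer--Vietoris argument compares this knot with $K_0$ up to a rational constant, and a count of band crossings in the cover determines the constant \cite[Sections 5 and 7]{BC}.

We keep Boyle and Chen's plan of proving an identity of determinants and then normalizing it, but we take the regions of the diagram as generators. Smoothing a crossing simply identifies two generators, so the third determinant belongs to $K_0$ from the start. The normalization reduces to showing that two integer matrices are singular, and we do this by writing down null vectors. Apart from the facts needed to define $\nabla_{(K,\rho)}$, the only result we quote is the Dehn presentation of a knot group.

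\begin{remark}
The non-equivariant ingredients are classical. The numbering of regions, the crossing--region matrix, and the three-term identity for its determinant go back to Alexander \cite{Al}. Up to signs, our weights at a crossing are the balanced ones used by Kauffman \cite{Ka}. Skein relations have also been studied in other quotients of $S^3$. Lieberum \cite{Li} treats the square root of the Conway polynomial of a strongly \emph{positive} amphichiral knot, and Huynh and Le \cite{HL} treat links in $\mathbb{R}P^3$, removing the units by means of Turaev's sign-refined torsion.
\end{remark}

\subsection{An open question}

Boyle and Chen point out that their relation does not cover monochromatic crossing pairs, whose smoothings are links. The determinant identity in Proposition \ref{prop:matrices}(1) holds for those pairs too, which suggests the following.

\begin{question}
For a monochromatic pair, can the determinant $\det M_0$ of Section \ref{sec:proof} be normalized to an invariant of the smoothed link, possibly with extra data, so that Theorem \ref{thm:skein} still holds?
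\end{question}

\subsection*{Organization}

Section \ref{sec:background} recalls the definitions. In Section \ref{sec:dehn} we present the Alexander module of the quotient in terms of a diagram, and in Section \ref{sec:proof} we deduce Theorem \ref{thm:skein}.

\section{Background on the half-Conway polynomial}\label{sec:background}

Our conventions are those of \cite{BC}. A strongly negative amphichiral knot $K$ contains both fixed points of $\rho$. They cut it into an arc $a_r$ running from $\infty$ to $0$ and an arc $a_b$ running from $0$ to $\infty$. A \emph{symmetric diagram} $D$ is a regular projection of $K$ to the sphere $\mathbb{R}^2\cup\{\infty\}$, with crossing data. The symmetry acts on the plane as a half-turn. It reverses the orientation of $D$ and pairs each crossing $c$ with a crossing $\rho c$ of the opposite sign.

A pair of crossings is \emph{dichromatic} if each has one strand in $a_r$ and one in $a_b$, and \emph{monochromatic} otherwise. Name the members of a dichromatic pair so that $a_r$ meets $\rho c$ before $c$. Since $a_b$ is $\rho(a_r)$ traversed backwards, the knot, starting from $\infty$, visits them in the order
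\begin{equation}\label{eq:order}
\rho c,\quad c,\quad \rho c,\quad c.
\end{equation}
The \emph{sign} of the pair is the sign of the later crossing $c$.

\begin{definition}\label{def:triple}
Let $D_+$ be a symmetric diagram with a chosen positive dichromatic pair. Form $D_-$ by changing both crossings of the pair, and $D_0$ by giving both the oriented smoothing. The strongly negative amphichiral knots $K_+,K_-,K_0$ with these diagrams are an \emph{equivariant skein triple}.
\end{definition}

Note that $D_0$ has one component because the visits in \eqref{eq:order} alternate.

Let $X=S^3-K$ and $Q=X/\rho$. The group $H_1(Q)$ is infinite cyclic, generated by half of a $\rho$-invariant meridian; see \cite[Lemma 1]{HK}. Let $\phi\colon\pi_1(Q)\to\Z$ be the surjection which takes the value $2$ on the image of a right-handed meridian, and let $\widetilde Q$ be the associated infinite cyclic cover. Let $\tau$ be the deck transformation taking the initial point to the final point of any lift of a loop with $\phi=1$. The \emph{Alexander module} $H_1(\widetilde Q)$ is a module over $\Lambda=\Z[\tau,\tau^{-1}]$, and its order is the \emph{half-Alexander polynomial} $\Delta_{(K,\rho)}(\tau)$. Thus $\Delta_{(K,\rho)}\doteq\det M$ for any square presentation matrix $M$, where $\doteq$ denotes equality up to a unit $\pm\tau^j$.

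Hartley and Kawauchi \cite[Theorem 1]{HK} proved that
\[
|\Delta_{(K,\rho)}(1)|=1\quad\text{and}\quad \Delta_{(K,\rho)}(-\tau^{-1})\doteq\Delta_{(K,\rho)}(\tau).
\]
Applying $\tau\mapsto-\tau^{-1}$ twice shows that the unit in the second relation has even degree. Hence some representative of $\Delta_{(K,\rho)}$ is fixed or negated by this substitution. It cannot be negated, since its value at $1$ would then be even. It is therefore a polynomial in $\tau-\tau^{-1}$, and the following definition makes sense.

\begin{definition}\label{def:conway}
The \emph{half-Conway polynomial} $\nabla_{(K,\rho)}\in\Z[z]$ is determined by the conditions $\nabla_{(K,\rho)}(\tau-\tau^{-1})\doteq\Delta_{(K,\rho)}(\tau)$ and $\nabla_{(K,\rho)}(0)=1$.
\end{definition}

From now on we write $z=\tau-\tau^{-1}$.

\section{Computing the Alexander module with a Dehn presentation}\label{sec:dehn}

Let $D$ be a symmetric diagram for $K$ with $2n$ crossings, and hence $2n+2$ regions. Let $U$ be the region on the right of $D$ at $\infty$. Since $\rho$ exchanges the two sides of $D$, the other unbounded region is $\rho U$. The \emph{Alexander numbering} is the integer function $w$ on regions which vanishes on $U$ and increases by $1$ whenever we cross $D$ from right to left. The function $w+w\circ\rho$ does not change across edges and equals $1$ on $U$, so
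\begin{equation}\label{eq:w}
w(\rho R)=1-w(R)
\end{equation}
for every region $R$. In particular, $\rho R\neq R$.

Let $F$ be the $\Lambda$-module generated by the regions, subject to $\rho R=-R$ and $U=0$. It is free of rank $n$, with a basis consisting of one region from each pair of bounded regions.

Given a crossing $d$, turn the page so that both strands point upward, and call the four adjacent regions $N,W,S,E$ by compass direction; see Figure \ref{fig:crossing}. If $w(S)=k$, then
\begin{equation}\label{eq:local}
w(N)=k,\qquad w(W)=k+1,\qquad w(E)=k-1.
\end{equation}
Writing $\epsilon=\pm1$ for the sign of $d$, we define
\[
r(d)=\tau^{\epsilon}N+\tau^{-\epsilon}S-W-E\in F.
\]
The symmetry carries the regions $N,W,S,E$ at $d$ to the regions $S,E,N,W$ at $\rho d$, so $r(\rho d)=-r(d)$.

\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=.9]
\draw[->] (1,-1)--(-1,1);
\draw[white,line width=7pt] (-.4,-.4)--(.4,.4);
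\draw[->] (-1,-1)--(1,1);
\draw[->] (3,-1)--(5,1);
\draw[white,line width=7pt] (4.4,-.4)--(3.6,.4);
\draw[->] (5,-1)--(3,1);
\draw[->] (7,-1) .. controls (7.8,-.2) and (7.8,.2) .. (7,1);
\draw[->] (9,-1) .. controls (8.2,-.2) and (8.2,.2) .. (9,1);
\foreach \x in {0,4,8}{
\node at (\x,.8) {$N$};
\node at (\x,-.8) {$S$};
\node at (\x-.9,0) {$W$};
\node at (\x+.9,0) {$E$};}
\end{tikzpicture}
\caption{The regions at a positive crossing (left) and at a negative crossing (center). The oriented smoothing (right) joins $N$ to $S$.}
\label{fig:crossing}
\end{figure}

\begin{proposition}\label{prop:presentation}
The Alexander module $H_1(\widetilde Q)$ is the quotient of $F$ by the $n$ relators $r(d)$, where $d$ ranges over one crossing from each pair.
\end{proposition}

\begin{proof}
Choose a point $p$ above the diagram. For each region $R$, let $e_R$ be a path in $X$ which descends from $p$ through $R$ to $\rho p$, and let $\bar e_R$ be its reverse. Form a $2$-complex $Y$ with vertices $p$ and $\rho p$, edges $e_R$, and one $2$-cell for each crossing, attached along
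\begin{equation}\label{eq:dehn}
e_S\,\bar e_W\,e_N\,\bar e_E\quad\text{if }\epsilon=1,
\qquad\qquad
e_N\,\bar e_W\,e_S\,\bar e_E\quad\text{if }\epsilon=-1.
\end{equation}
Each of these loops bounds a disk in $X$ passing between the two strands. The Dehn presentation is the statement that the resulting map $Y\to X$ is an isomorphism on $\pi_1$; see for example \cite{STW}.

Since $\rho$ fixes no region, we may choose the paths so that $\rho e_R=\bar e_{\rho R}$. Then $\rho$ takes the loop \eqref{eq:dehn} at $d$ to the one at $\rho d$, up to direction and starting point, so we may choose the disks in symmetric pairs as well. Now $\rho$ acts freely on $Y$ and on $X$, and $Y\to X$ is equivariant. Hence $Y/\rho\to Q$ is also an isomorphism on $\pi_1$, and we may compute $H_1(\widetilde Q)$ in the infinite cyclic cover of $Y/\rho$.

The complex $Y/\rho$ has one vertex, and $e_R$ projects to a loop $x_R$ with $x_{\rho R}=x_R^{-1}$. If $R$ and $L$ lie to the right and left of an edge of $D$, then $e_R\bar e_L$ is a right-handed meridian, so $\phi(x_R)-\phi(x_L)=2$. Thus $\phi(x_R)+2w(R)$ is independent of $R$. Adding its values at $R$ and $\rho R$ and using \eqref{eq:w}, we find that
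\[
\phi(x_R)=1-2w(R).
\]

Label the vertices of the cover by the integers so that $\tau$ adds $1$, and let $y_R$ be the lift of $x_R$ which runs from $w(R)$ to $1-w(R)$. By \eqref{eq:w}, $y_{\rho R}$ is $y_R$ reversed. The edge $y_U$ runs from $0$ to $1$, so its translates form a line through all the vertices. Collapsing this line does not change the homology, and leaves a complex with one vertex whose module of $1$-chains is $F$, with $y_R$ corresponding to $R$.

It remains to find the boundaries of the $2$-cells. By \eqref{eq:local}, the attaching loop at a positive crossing has a lift which visits the vertices $k,\ 1-k,\ k+2,\ 3-k,\ k$ in turn. As a $1$-chain, this lift is
\[
y_S-\tau y_W+\tau^2y_N-\tau y_E,
\]
which corresponds to $\tau\, r(d)$. At a negative crossing the same computation applies with $N$ and $S$ exchanged.
\end{proof}

\begin{example}
Take the symmetric diagram of the figure-eight knot whose crossings are visited in the order $1,2,3,4,2,1,4,3$, with $3$ and $4$ positive. A basis for $F$ is given by the bigon $A$ with corners $3,4$ and the triangle $B$ with corners $2,3,4$. We have
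\[
r(3)=-A+\tau^{-1}B,\qquad r(4)=\tau B-A-\rho B=-A+(\tau+1)B.
\]
The determinant is $-(1+z)$, so $\nabla_{(K,\rho)}(z)=1+z$, in agreement with \cite{BC}.
\end{example}

\section{Proof of Theorem \ref{thm:skein}}\label{sec:proof}

Let $c,\rho c$ be the chosen pair in $D=D_+$, named as in \eqref{eq:order}, and let $N,W,S,E$ be the regions at $c$. Let $r_1,\dots,r_{n-1}\in F$ be the relators of the other crossing pairs, and set
\[
r_\pm=\tau^{\pm1}N+\tau^{\mp1}S-W-E,\qquad r_0=N-S.
\]
Fix a basis of $F$. For $\ast\in\{+,-,0\}$, let $M_\ast$ be the $n\times n$ matrix with rows $r_1,\dots,r_{n-1},r_\ast$.

By Proposition \ref{prop:presentation}, $M_\pm$ presents the Alexander module associated with $(K_\pm,\rho)$. Passing to $D_0$ removes the crossings $c$ and $\rho c$, joins $N$ to $S$, and joins $\rho N$ to $\rho S$. The effect on the module is to replace the relator $r_+$ by $N-S$, so $M_0$ presents the Alexander module associated with $(K_0,\rho)$. In all three cases, then,
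\begin{equation}\label{eq:det}
\det M_\ast\doteq\nabla_{(K_\ast,\rho)}(z).
\end{equation}
We need two facts about these determinants. The second relies on Lemma \ref{lem:winding} below.

\begin{proposition}\label{prop:matrices}
The matrices $M_+,M_-,M_0$ have the following properties.
\begin{enumerate}
\item $\det M_+-\det M_-=z\det M_0$.
\item For each $s\in\{1,-1\}$, the three determinants take the same value at $\tau=s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $r_+-r_-=z\,r_0$, and the determinant is linear in the last row. This proves (1). Since $z$ vanishes at $\tau=s$, it also shows that $\det M_+$ and $\det M_-$ agree there. Finally, $\det M_+-\det M_0$ is the determinant of the matrix with rows $r_1,\dots,r_{n-1},r_+-r_0$. At $\tau=s$ this matrix has a non-zero null vector, namely the list of values on the basis of the map $f$ in Lemma \ref{lem:winding}.
\end{proof}

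\begin{lemma}\label{lem:winding}
Let $s\in\{1,-1\}$, and let $\tau$ act on $\Z$ as multiplication by $s$. There is a $\Lambda$-linear map $f\colon F\to\Z$ with $f(r_1)=\dots=f(r_{n-1})=0$ and $f(r_+)=f(r_0)\neq0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the plane loop traced by $D$ between its first and second visits to $c$, and let $\gamma'$ be the corresponding loop for $\rho c$. Let $u(R)$ and $v(R)$ be the winding numbers of $\gamma$ and $\gamma'$ around a region $R$, and define
\[
f(R)=s^{w(R)}\bigl(u(R)+s\,v(R)\bigr).
\]
The half-turn $\rho$ takes each loop to the reverse of the other, so $u\circ\rho=-v$ and $v\circ\rho=-u$. Together with \eqref{eq:w}, this gives $f(\rho R)=-f(R)$. Also $f(U)=0$ because $U$ is unbounded. Hence $f$ extends to a $\Lambda$-linear map on $F$.

For a function $g$ on regions, let $\delta_d(g)=g(N)+g(S)-g(W)-g(E)$, using the four regions at a crossing $d$. With $k$ as in \eqref{eq:local}, we have
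\begin{equation}\label{eq:f}
f(r(d))=s^{k+1}\bigl(\delta_d(u)+s\,\delta_d(v)\bigr).
\end{equation}
If $g$ is the winding number of a loop which follows $D$ and does not turn at $d$, then $\delta_d(g)=0$. Indeed, $g(W)-g(S)$ and $g(N)-g(E)$ both count the passes of the loop along the southwest--northeast strand. Now $\gamma$ turns only at $c$, and $\gamma'$ turns only at $\rho c$. It follows that $f(r_1)=\dots=f(r_{n-1})=0$ and that $\delta_c(v)=0$.

It remains to look at $c$. The loop $\gamma$ leaves $c$ along the strand which $D$ traverses first, and returns along the other strand. By \eqref{eq:order}, the loop $\gamma'$ passes through $c$ exactly once, along the first strand. There are two cases.
\begin{itemize}
\item If the first strand points northeast, then $\gamma$ turns right around the corner $E$. We have $u(N)=u(S)=u(W)=u(E)+1$ and $v(N)-v(S)=1$.
\item If the first strand points northwest, then $\gamma$ turns left around the corner $W$. We have $u(N)=u(S)=u(E)=u(W)-1$ and $v(N)-v(S)=-1$.
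\end{itemize}
In both cases $u(N)=u(S)$ and $\delta_c(u)=v(N)-v(S)=\pm1$. By \eqref{eq:f},
\[
f(r_+)=s^{k+1}\delta_c(u)=s^{k+1}\bigl(v(N)-v(S)\bigr)=f(N)-f(S)=f(r_0),
\]
and this common value is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skein}]
Abbreviate $\nabla_\ast=\nabla_{(K_\ast,\rho)}(z)$. By \eqref{eq:det}, $\det M_\ast=\lambda_\ast\nabla_\ast$ for some units $\lambda_\ast$ of $\Lambda$. Each $\nabla_\ast$ equals $1$ at $\tau=\pm1$, so Proposition \ref{prop:matrices}(2) shows that the three units agree at $\tau=1$ and at $\tau=-1$. Their ratios are therefore even powers of $\tau$. Dividing Proposition \ref{prop:matrices}(1) by $\lambda_+$ gives
\begin{equation}\label{eq:units}
\nabla_+-\tau^{2a}\,\nabla_-=\tau^{2b}\,z\,\nabla_0
\end{equation}
for some integers $a$ and $b$. The substitution $\tau\mapsto-\tau^{-1}$ fixes $z$. Applying it to \eqref{eq:units} and subtracting, we get
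\[
(\tau^{-2a}-\tau^{2a})\,\nabla_-=(\tau^{2b}-\tau^{-2b})\,z\,\nabla_0.
\]
At $\tau=1$ the left side has derivative $-4a$, while the right side has two vanishing factors and hence derivative $0$. Thus $a=0$. The right side is now identically zero, and $z\nabla_0\neq0$, so $b=0$. Equation \eqref{eq:units} then reads $\nabla_+-\nabla_-=z\,\nabla_0$.
\end{proof}

\end{document}
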